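\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=brown]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The uniform $S$-adic Littlewood conjecture]{Hausdorff dimension of counterexamples to\\ the uniform $S$-adic Littlewood conjecture}
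\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nonempty set $S$ of primes, we determine the Hausdorff dimension of the set of real numbers $x$ satisfying
$$
\limsup_{Q\to+\infty}Q\cdot\min_{1\leq q\leq Q}|q|_S\la qx\ra>0 .
$$
If $S$ contains two primes, this set has Hausdorff dimension zero. More precisely, the numbers in $[0,1]$ that are exceptional at a single scale $Q$ can be covered by $Q^{o(1)}$ intervals of length $1/Q$. If $S$ consists of one prime, the set is absolute winning, so its dimension is one. The latter statement holds for every pseudo-absolute value.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $p$-adic Littlewood conjecture and its uniform version}
We write $\la x\ra$ for the distance from $x\in\RR$ to $\ZZ$. In 2004, de Mathan and Teuli\'e \cite{dMT04} proposed the following analogue of Littlewood's conjecture.

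\begin{conjecture}[de Mathan--Teuli\'e]\label{C:dMT}
For every prime $p$ and every $x\in\RR$,
$$
\liminf_{q\to+\infty}q\cdot|q|_p\la qx\ra=0 .
$$
\end{conjecture}

The conjecture is open. Einsiedler and Kleinbock \cite{EK07} proved that its exceptions form a set of Hausdorff dimension zero, in parallel with the theorem of Einsiedler, Katok, and Lindenstrauss \cite{EKL06} on the classical conjecture. For a set $S$ of primes, put $|q|_S:=\prod_{p\in S}|q|_p$. It was also shown in \cite{EK07} that there are no exceptions if $|q|_p$ is replaced by $|q|_S$ with $\#S\geq2$.

Bandi, Fregoli, and Kleinbock \cite{BFK25} initiated the study of uniform versions of such problems, in which a solution is required below every large bound. Schleischitz \cite{Sch26a} disproved the uniform version of the classical conjecture. Its set of counterexamples has Hausdorff dimension at least $3/2$ by Shulga \cite{Shu26}, and is hyperplane absolute winning by Neckrasov, Wu, and Yang \cite{NWY26}.

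The uniform $S$-adic problem was introduced in \cite[\S3]{Sch26a}. Its set of counterexamples is
\begin{equation}\label{E:ES}
E_S:=\Big\{x\in\RR:\limsup_{Q\to+\infty}Q\cdot\min_{1\leq q\leq Q}|q|_S\la qx\ra>0\Big\}.
\end{equation}
For $\#S=1$, Schleischitz proved that $E_S$ is residual and that $\dimH E_S\geq1/2$; see \cite[Theorem 3.1(i)]{Sch26a}. He raised the question of whether that result persists for two primes. More recently \cite{Sch26b}, he suggested that the one-prime sets of this kind should be winning.

Our main theorem gives the dimension in all cases.

\begin{theorem}\label{T:main}
Let $S$ be a nonempty set of primes.
\begin{enumerate}
\item If $\#S=1$, then $E_S$ is absolute winning. In particular, $\dimH E_S=1$.
\item If $\#S\geq2$, then $\dimH E_S=0$.
\end{enumerate}
\end{theorem}

Thus the theorem of Einsiedler and Kleinbock has no uniform analogue for one prime, but it has one for two primes. In particular, the dimension bound of \cite{Sch26a} does not extend to two primes. Part (2) is the main contribution of this paper. It is a metric statement, and we make no claim about the topological size or the emptiness of $E_S$ when $\#S\geq2$.

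Absolute winning sets are closed under countable intersections, and the badly approximable numbers form such a set \cite{Mc10}. Since $E_S\subseteq E_{S'}$ whenever $S'\subseteq S$, Theorem \ref{T:main} and \cite{EK07} give the following.

\begin{corollary}
There is a set of badly approximable numbers, of Hausdorff dimension one, whose elements satisfy Conjecture \ref{C:dMT} for every prime, lie in $E_{\{p\}}$ for every prime $p$, and lie in no $E_S$ with $\#S\geq2$.
\end{corollary}

\subsection{A refined version for one prime}
A \emph{pseudo-absolute value} is given by a strictly increasing sequence $\cD=(d_k)_{k\geq0}$ of integers with $d_0=1$ and $d_k\mid d_{k+1}$. One sets $|q|_{\cD}:=\min\{1/d_k:d_k\mid q\}$. The choice $d_k=p^k$ gives $|q|_p$, so the next theorem contains Theorem \ref{T:main}(1).

\begin{theorem}\label{T:one}
Let $\cD$ be as above. Let $1\leq Q_0<Q_1<\cdots$ tend to infinity and satisfy $\inf_m Q_{m+1}/Q_m^{\tau}>0$ for some $\tau>1$. Then the set
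\begin{equation}\label{E:target}
\Big\{x\in\RR:\inf_{m\geq0}\,Q_m\cdot\min_{1\leq q\leq Q_m}|q|_{\cD}\la qx\ra>0\Big\}
\end{equation}
is absolute winning.
\end{theorem}

The growth condition is the one used in \cite{NWY26} for pairs of real numbers.

\subsection{A refined version for two primes}
We deduce Theorem \ref{T:main}(2) from a statement about a single scale. It only involves denominators $q$ whose part $q|q|_S$ prime to $S$ is bounded.

\begin{theorem}\label{T:two}
Let $S=\{p_1,p_2\}$ consist of two distinct primes, and let $c,\eps\in(0,1)$. Then there is $W\geq1$ such that, for all sufficiently large $Q$, the set
$$
\Big\{x\in[0,1]:\ |q|_S\la qx\ra\geq\frac cQ\ \text{ for all }1\leq q\leq Q\text{ with }q|q|_S\leq W\Big\}
$$
can be covered by at most $Q^{\eps}$ intervals of length $1/Q$.
\end{theorem}

The proof uses compactness and gives no bound for $W$.

\subsection{The dynamical setting}\label{SS:dyn}
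Fix two distinct primes $p_1,p_2$, and put
$$
P:=p_1^2,\qquad R:=p_2^2,\qquad \QQ_S:=\RR\times\QQ_{p_1}\times\QQ_{p_2},\qquad \ZZ_S:=\ZZ[1/(p_1p_2)].
$$
Let $G=\SL_2(\QQ_S)$ and $X=G/\SL_2(\ZZ_S)$. We identify the coset of $g$ with the lattice $g\ZZ_S^2\subset\QQ_S^2$. Writing $D(t)=\diag(t^{-1},t)$, let $A\cong\ZZ^2$ be the group of the elements
$$
a_{i,j}:=\big(D(p_1^ip_2^j),\,D(p_1^i),\,D(p_2^j)\big),\qquad i,j\in\ZZ .
$$
To $z\in\RR$ and $Z>0$ we attach the lattice
$$
\Lambda(z,Z):=\Big\{\big((Z(qz-r),\,q/Z),\ (q,r),\ (q,r)\big):q,r\in\ZZ_S\Big\}\in X .
$$
If $x\in E_{\{p_1,p_2\}}$, then for arbitrarily large $Q$ the whole triangle
$$
\{a_{i,j}\Lambda(x,Q):i,j\geq0,\ P^iR^j\leq Q\}
$$
lies in a fixed compact subset of $X$ (see Section \ref{SS:pairs}).

Because $Q$ is frozen, we have only the subgroup $A$ at our disposal, rather than the full diagonal group of rank three. This is the main difference from \cite{EKL06,EK07}. The group $A$ \emph{does} have compact invariant sets of positive entropy: they consist of lattices with a vector on a coordinate axis, and are modelled on multiplication by $P$ and $R$ on a solenoid. So measure rigidity alone does not give a contradiction.

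\subsection{Outline of the paper and ideas of the proofs}
Section \ref{S:prelim} collects the facts we use about games and entropy.

Theorem \ref{T:one} is proved in Section \ref{S:win} with the potential game. We use a device from \cite{NWY26}: a denominator $q$ well below $Q_m$ creates an unusually small obstacle, so that the contributions of all denominators form a geometric series.

Sections \ref{S:danger} and \ref{S:growth} treat two primes. We round $x$ to a fraction whose denominator is a power of $P$, and reveal its digits in base $P$ starting from the last one. This corresponds to moving along the side $P^iR^j\approx Q$ of the triangle. Section \ref{S:danger} contains two counting lemmata. If the orbit rarely comes near the solenoids, then measure rigidity shows that there are few choices for the digits (Lemma \ref{L:sparse}). If it does come near them, then a nearby block of digits, of length comparable to that of the visit, is almost determined by the digits already revealed (Lemmata \ref{L:approx} and \ref{L:forced}).

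In Section \ref{S:growth} we consider the maximal exponential growth rate of the number of digit strings. If it were positive, the two counting arguments would improve it by a definite amount. Hence it is zero.

\section{Preliminaries on Games and Entropy}\label{S:prelim}

\subsection{The potential game}
Absolute winning subsets of $\RR$ were introduced by McMullen \cite{Mc10}. They are winning for Schmidt's game, and hence have Hausdorff dimension one. We only need the following characterization.

Let $\beta\in(0,1)$ and $\gamma>0$. In the \emph{$(\beta,\gamma)$-potential game}, Bob chooses closed intervals $B_0\supseteq B_1\supseteq\cdots$ whose radii satisfy $\rho_{n+1}\geq\beta\rho_n$. After seeing $B_n$, Alice deletes at most countably many intervals, whose radii $r_{n,i}$ satisfy
\begin{equation}\label{E:legal}
\sum_i r_{n,i}^{\gamma}\leq(\beta\rho_n)^{\gamma}.
\end{equation}
Alice wins if $\rho_n\not\to0$, or if the point of $\bigcap_nB_n$ lies in the target set or in a deleted interval.

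\begin{lemma}[{\cite[Theorem C.8]{FSU18}}]\label{L:FSU}
A subset of $\RR$ is absolute winning if and only if, with this set as the target, Alice has a winning strategy for all $\beta\in(0,1)$ and $\gamma>0$.
\end{lemma}

\subsection{Entropy}
We use the notation of Section \ref{SS:dyn} and put $a:=a_{-1,0}$. Equip $X$ with the metric induced by a right-invariant metric on $G$. A set is \emph{$(m,\delta)$-separated} if any two of its points are mapped at least $\delta$ apart by some $a^n$ with $0\leq n<m$. For a compact set $\Omega\subset X$, we use the following standard facts; compare \cite[\S9]{EKL06}.

\begin{itemize}
\item[(H1)] Every $a$-invariant probability measure satisfies $h_\mu(a)\leq2\log P$, since $a$ expands the Haar measure of its unstable subgroup by the factor $P^2$. If $\mu$ is an average of $a$-invariant measures, then $h_\mu(a)$ is the average of their entropies.
\item[(H2)] Fix $\delta>0$. For $m$ in an unbounded set, let $\cF_m$ be an $(m,\delta)$-separated set with $\#\cF_m\geq e^{tm}$ and $a^n\cF_m\subseteq\Omega$ for $0\leq n<m$. Then every weak-$*$ limit $\mu$ of the measures
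$$
\frac1{m\,\#\cF_m}\sum_{\Lambda\in\cF_m}\sum_{n=0}^{m-1}\delta_{a^n\Lambda}
$$
is $a$-invariant and satisfies $h_\mu(a)\geq t$. See the proof of \cite[Theorem 8.6]{Wal82}.
\item[(H3)] The function $\mu\mapsto h_\mu(a)$ is upper semicontinuous on the $a$-invariant probability measures supported in $\Omega$. Indeed, two full orbits in $\Omega$ that remain close differ by a small element commuting with $a$. So $a$ is entropy-expansive on $\bigcap_na^n\Omega$, and \cite{Mis76} applies.
\end{itemize}

\subsection{Measure rigidity}
The deep input is the following consequence of the measure classification of Einsiedler and Lindenstrauss.

\begin{theorem}[\cite{EL23}]\label{T:EL}
Let $\mu$ be an $A$-invariant and $A$-ergodic probability measure on $X$ for which some element of $A$ has positive entropy. Then $\mu$ is invariant under a nontrivial unipotent subgroup of $G$.
\end{theorem}

The classification in \cite{EL23} concerns higher rank diagonalizable actions on irreducible arithmetic quotients of forms of $\SL_2$. It applies to $A\cong\ZZ^2$, whose real eigenvalues are positive and whose $p$-adic eigenvalues are powers of $p$. It says that $\mu$ is either homogeneous with semisimple stabilizer, which here means the Haar measure, or of solvable type. Unipotent invariance holds in both cases, and it is all that we use.

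For $v\in\QQ_S^2$ and a place $\sigma\in\{\infty,p_1,p_2\}$, let $v^\sigma=(v_1^\sigma,v_2^\sigma)$ be the $\sigma$-component of $v$, and let $\|v\|_\sigma$ be its supremum norm. Every component of a nonzero lattice vector is nonzero. After multiplication by a unit of $\ZZ_S$, such a vector satisfies $\|v\|_{p_1}=\|v\|_{p_2}=1$; we then call it \emph{normalized}. By Mahler's criterion, the sets
$$
\Omega_c:=\Big\{\Lambda\in X:\prod_\sigma\|v\|_\sigma\geq c\text{ for all nonzero }v\in\Lambda\Big\},\qquad c>0,
$$
are compact, and every compact subset of $X$ lies in one of them.

\begin{corollary}\label{C:axis}
Let $\mu$ be as in Theorem \ref{T:EL}, and suppose that it has compact support. Then $\mu$-almost every lattice contains a nonzero vector of $\QQ_S\times\{0\}$ or of $\{0\}\times\QQ_S$.
\end{corollary}

\begin{proof}
\emph{Step 1. There are a place $\sigma$ and a one-parameter unipotent subgroup $U<\SL_2(\QQ_\sigma)$ such that $U\Lambda$ is relatively compact for all $\Lambda\in\supp\mu$.}

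Let $H$ be the stabilizer of $\mu$. It is closed, and it contains $A$ and a unipotent element $u\neq1$. The finite components of the powers of $u$ stay in a compact group. So if the real component of $u$ is nontrivial, we take for $U$ the real one-parameter group through it.

Otherwise, the closure of the group generated by $u$ contains $I+\ZZ_pN\subset\SL_2(\QQ_p)$ for some $p\in\{p_1,p_2\}$ and some nilpotent $N\neq0$. The Lie algebra of the closed subgroup $H\cap\SL_2(\QQ_p)$ contains $N$ and is $A$-invariant. It therefore contains one of the two root spaces. Conjugating by $A$, we see that $H$ contains the corresponding root group, and we take this group for $U$.

\emph{Step 2. There is a coordinate axis $\ell\subset\QQ_\sigma^2$ such that every $\Lambda\in\supp\mu$ contains a vector $v\neq0$ with $v^\sigma\in\ell$.}

Call a line in $\QQ_\sigma^2$ \emph{$\Lambda$-rational} if it contains $v^\sigma$ for some nonzero $v\in\Lambda$. Let $\ell_U$ be the line fixed by $U$. For any $\delta>0$, Minkowski's theorem gives a nonzero $v\in\Lambda$ such that $v^\sigma$ is within $\delta$ of $\ell_U$ and the other two components have norm at most one. If $v^\sigma\notin\ell_U$, then some element of $U$ reduces the norm of $v^\sigma$ to $O(\delta)$. For small $\delta$ this contradicts Step 1. So $\ell_U$ is $\Lambda$-rational for all $\Lambda\in\supp\mu$.

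If $\ell_U$ is not an axis, let $t\neq0,\infty$ be its slope. Since $\supp\mu$ is $A$-invariant, the lines of slopes $t$, $Pt$, $P^2t$ are all $\Lambda$-rational. The $\Lambda$-rational slopes form a M\"obius image of $\PP^1(\QQ)$, and such a set is determined by any three of its points. It is therefore $t\cdot\PP^1(\QQ)$, which contains the slope $0$.

\emph{Step 3.} The vectors $v\in\Lambda$ with $v^\sigma\in\ell$ form a $\ZZ_S$-module of rank one. Let $v$ be a generator. For each choice of indices $k_\tau\in\{1,2\}$, one for each place $\tau$, the product $\prod_\tau|v^\tau_{k_\tau}|_\tau$ does not depend on the generator, by the product formula. This measurable function of $\Lambda$ is multiplied by a positive character under the action of $A$, and the character is trivial only if the three indices are equal. By Poincar\'e recurrence, all the other products vanish almost everywhere. As no component of $v$ is zero, its three components lie on the same axis.
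\end{proof}

\section{The Winning Strategy and Proof of Theorem \ref{T:one}}\label{S:win}

Fix $\beta$, $\gamma$ and Bob's first interval $B_0$. Let $\eta\in(0,\beta]$ be a constant to be chosen. For $q\in\NN$, let $Q(q)$ be the smallest $Q_m$ with $Q_m\geq q$. To each $k\geq0$, each positive multiple $q$ of $d_k$, and each $r\in\ZZ$, we attach the \emph{dangerous interval} with center $r/q$ and radius
\begin{equation}\label{E:radius}
\frac{\eta d_k}{qQ(q)}=\eta\lambda\cdot\frac q{Q(q)},\qquad\text{where}\quad\lambda:=\frac{d_k}{q^2}\leq\frac1q .
\end{equation}
We call $\lambda$ its \emph{scale}. If $x$ lies in no dangerous interval, then $Q_m|q|_{\cD}\la qx\ra\geq\eta$ whenever $q\leq Q_m$. So $x$ belongs to \eqref{E:target}.

\subsection{The initial move}
Alice deletes the dangerous intervals that meet $B_0$ and have scale $\lambda>\rho_0$. They have $q<1/\rho_0$ and radius at most $\eta$, so their number is bounded independently of $\eta$. Hence \eqref{E:legal} holds for $n=0$ if $\eta$ is small.

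\subsection{The general move}
Let $n\geq1$ and $\rho=\rho_n$. Alice considers the dangerous intervals that meet $B_n$ and satisfy $\rho<\lambda\leq\rho_{n-1}$. Among those with the same $k$ and the same center, she deletes the largest one. We check that this move is legal.

Put $Y_k=\sqrt{d_k/\rho}$. Since $\rho<\lambda\leq\rho/\beta$, these intervals satisfy
\begin{equation}\label{E:qrange}
\sqrt\beta\,Y_k\leq q<Y_k\qquad\text{and}\qquad\sqrt{\beta/\rho}\leq q<1/\rho .
\end{equation}
Their radii are at most $\eta\rho/\beta\leq\rho$, so their centers lie in an interval of length $4\rho$. For a fixed $k$, two distinct centers satisfy
$$
\Big|\frac rq-\frac{r'}{q'}\Big|\geq\frac{d_k}{qq'}>\rho ,
$$
because $d_k$ divides $rq'-r'q$. Thus Alice deletes at most four intervals for each $k$.

By the growth condition and the second part of \eqref{E:qrange}, the number of values of $Q(q)$ that occur is at most some $M$ independent of $\rho$. If $Q(q)=Q_m$, then $Y_k\leq Q_m/\sqrt\beta$, and the radius \eqref{E:radius} is at most $(\eta\rho/\beta)Y_k/Q_m$. Since $Y_{k+1}\geq\sqrt2\,Y_k$, summing first over $k$ and then over $m$ gives
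$$
\sum_ir_{n,i}^\gamma\leq\frac{4M}{1-2^{-\gamma/2}}\Big(\frac{\eta\rho}{\beta^{3/2}}\Big)^\gamma .
$$
This is at most $(\beta\rho)^\gamma$ if $\eta$ is small in terms of $\beta$, $\gamma$ and $M$.

\subsection{Conclusion}
Suppose that $\rho_n\to0$, and let $x$ be the outcome. Every scale is treated at some turn $n$, and $x\in B_n$. So if $x$ lies in a dangerous interval, then it lies in a deleted one. Otherwise $x$ belongs to \eqref{E:target}. Alice wins in both cases, and Theorem \ref{T:one} follows from Lemma \ref{L:FSU}. \qed

\section{Dangerous Pairs and Counting Lemmata}\label{S:danger}

For the rest of the paper we use the notation of Section \ref{SS:dyn}. In this section and in Section \ref{SS:rate}, a constant $c\in(0,1)$ is fixed.

\subsection{Good pairs and dangerous pairs}\label{SS:pairs}
Let $\xi\in\RR$ and $K>0$. The pair $(\xi,K)$ is \emph{good} if $K\geq1$ and
$$
\la q\xi\ra\geq c/K\qquad\text{for all }1\leq q\leq K .
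$$
It is \emph{dangerous of depth $d\in\NN$} if there are coprime integers $q,r$ with
\begin{equation}\label{E:danger}
|q|<dK,\qquad|q\xi-r|<d/K,\qquad P^d\mid qr .
\end{equation}
In that case $P^d$ divides either $r$ (\emph{Type 1}) or $q$ (\emph{Type 2}). We say that the pair is \emph{$[s,w]$-dangerous} if it is dangerous of some depth $d\in[s,w]$.

For $z\in\RR$ and $Z>0$, put
$$
K_{i,j}:=\frac Z{P^iR^j},\qquad\pi_{i,j}=\pi_{i,j}(z,Z):=(P^iR^jz,\,K_{i,j}).
$$
With $n=p_1^ip_2^j$, the substitution $(q,r)\mapsto(nq,r/n)$ shows that
\begin{equation}\label{E:action}
a_{i,j}\Lambda(z,Z)=\big(I,\,D(p_2^{-j}),\,D(p_1^{-i})\big)\,\Lambda(\pi_{i,j}).
\end{equation}
The matrix on the right does not change the absolute value of any coordinate. Normalized vectors of $\Lambda(\pi_{i,j})$ come from integers $q,r$ whose greatest common divisor is prime to $p_1p_2$. Considering the cases $q=0$, $1\leq|q|\leq K_{i,j}$ and $|q|>K_{i,j}$, we obtain
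\begin{equation}\label{E:good}
\pi_{i,j}\text{ is good}\quad\Longrightarrow\quad a_{i,j}\Lambda(z,Z)\in\Omega_c .
\end{equation}

Let $\cN_d$ be the set of lattices that contain a normalized vector $v$ with
$$
\|v\|_\infty<d\qquad\text{and}\qquad\min\{|v_1^{p_1}|_{p_1},|v_2^{p_1}|_{p_1}\}\leq P^{-d}.
$$
This is an open subset of $X$. Using \eqref{E:action} and dividing $q,r$ by their greatest common divisor, we see that
\begin{equation}\label{E:Nd}
a_{i,j}\Lambda(z,Z)\in\cN_d\quad\Longrightarrow\quad\pi_{i,j}\text{ is dangerous of depth }d .
\end{equation}
A lattice as in the conclusion of Corollary \ref{C:axis} lies in $\cN_d$ for all large $d$.

\subsection{Blocks with few dangerous pairs}
The next lemma passes from separated sets to invariant measures, following \cite{EKL06,EK07}.

\begin{lemma}\label{L:sparse}
For any $\eps>0$ and $s\in\NN$ there are integers $w\geq s$ and $m_0$ such that the following holds for all $m\geq m_0$. Let $Z>0$, let $j_0\geq0$ be an integer, and let $\cF$ be a set of real numbers that are distinct modulo one, such that the numbers $P^mz$ $(z\in\cF)$ are all congruent modulo one. Suppose that for each $z\in\cF$ the $mw$ pairs
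$$
\pi_{i,j}(z,Z),\qquad0<i\leq m,\quad j_0\leq j<j_0+w,
$$
are good, and that at most $\eps mw$ of them are $[s,w]$-dangerous. Then $\#\cF\leq P^{4\eps m}$.
\end{lemma}

\begin{proof}
Suppose not. Then for every $w\geq s$ there are counterexamples with arbitrarily large $m$. We first extract separated sets from them.

Write $u(b)=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$. If $z,z'\in\cF$, then $b:=z'-z$ lies in $P^{-m}\ZZ\subset\ZZ_S$, and the substitution $r\mapsto r+bq$ gives
\begin{equation}\label{E:displace}
a_{i,j_0}\Lambda(z',Z)=\big(I,\,u(P^ib),\,u(R^{j_0}b)\big)\,a_{i,j_0}\Lambda(z,Z).
\end{equation}
Choose $e\in\NN$, depending only on $\Omega_c$, such that no nontrivial element $(I,u(b_1),u(b_2))$ with $b_1\in P^e\ZZ_{p_1}$ and $b_2\in R^e\ZZ_{p_2}$ fixes a point of $\Omega_c$. By compactness, there is $\delta>0$ such that those elements with $b_1\notin P^{e+1}\ZZ_{p_1}$ move every point of $\Omega_c$ by at least $\delta$.

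Pass to a subset of $\cF$, of proportion at least $(PR)^{-e}$, in which all the integers $P^mb$ are divisible by $(PR)^e$. Then $R^{j_0}b\in R^e\ZZ_{p_2}$. For distinct $z,z'$ we have $b\notin\ZZ_{p_1}$, so there is $0<i\leq m$ with
$$
P^ib\in P^e\ZZ_{p_1}\smallsetminus P^{e+1}\ZZ_{p_1}.
$$
By \eqref{E:good} and \eqref{E:displace}, the lattices $a_{m,j_0}\Lambda(z,Z)$ form an $(m,\delta)$-separated set. For large $m$ it has at least $P^{3\eps m}$ elements.

Keep $w$ fixed and let $m\to+\infty$. By (H2) we obtain an $a$-invariant measure $\mu_w$ with $h_{\mu_w}(a)\geq3\eps\log P$. Put
$$
\nu_w:=\frac1w\sum_{j=0}^{w-1}(a_{0,j})_*\mu_w .
$$
This measure is $a$-invariant, has the same entropy as $\mu_w$, and is supported in $\Omega_c$ by \eqref{E:good}. Since the sets $\cN_d$ are open, \eqref{E:Nd} gives $\nu_w\big(\bigcup_{s\leq d\leq w}\cN_d\big)\leq\eps$.

Let $\nu$ be a weak-$*$ limit of $\nu_w$ as $w\to+\infty$. It is an $A$-invariant probability measure on $\Omega_c$. By (H3) and by openness,
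$$
h_\nu(a)\geq3\eps\log P\qquad\text{and}\qquad\nu\Big(\bigcup_{d\geq s}\cN_d\Big)\leq\eps .
$$
By Corollary \ref{C:axis}, the $A$-ergodic components of $\nu$ with positive entropy give full mass to $\bigcup_{d\geq s}\cN_d$. So their total weight is at most $\eps$. Now (H1) gives $h_\nu(a)\leq2\eps\log P$, which is a contradiction.
\end{proof}

\subsection{Digits forced by a dangerous pair}
We first turn a dangerous pair into a very good rational approximation whose denominator is not divisible by $P$.

\begin{lemma}\label{L:approx}
Suppose that $\pi_{i,j}(z,Z)$ is dangerous of depth $d$, and that $K:=K_{i,j}\geq d$. Then there is an integer $\ell$ with $d\leq\ell\leq\max\{d,\log_P(dK)\}$ and the following property. Put
\begin{equation}\label{E:iH}
(i_0,H):=\begin{cases}(i-\ell,\ \ell K)&\text{for Type 1},\\ (i+\ell,\ \ell KP^{-\ell})&\text{for Type 2}.\end{cases}
\end{equation}
Then there is an integer $q_0$ such that
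\begin{equation}\label{E:approx}
1\leq q_0\leq H,\qquad P\nmid q_0,\qquad\la q_0R^jP^{i_0}z\ra\leq\frac{\ell^2}{P^\ell H}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q,r$ be as in \eqref{E:danger}, with $\xi=P^iR^jz$. If $q=0$, then $1=|r|<d/K$, which is false. So we may assume that $q\geq1$.

For Type 1, take $\ell=d$ and $q_0=q$. Then $p_1\nmid q_0$ by coprimality. Dividing $|q\xi-r|<\ell/K$ by $P^\ell$, which divides $r$, gives \eqref{E:approx}.

For Type 2, let $\ell\geq d$ be maximal with $P^\ell\mid q$, and take $q_0=qP^{-\ell}$. Then $P^\ell\leq q<dK$ and $q_0\leq H$. Moreover,
$$
\la q_0R^jP^{i+\ell}z\ra=\la q\xi\ra<\frac\ell K=\frac{\ell^2}{P^\ell H}. \qedhere
$$
\end{proof}

The next lemma says that, under \eqref{E:approx}, the class of $P^{i_0+\ell}z$ modulo one almost determines that of $P^{i_0}z$.

\begin{lemma}\label{L:forced}
There is $C_1\geq1$, depending only on $p_1$, with the following property. Let $\ell\geq1$ and $j\geq0$ be integers, let $H>0$, and let $y\in\RR$. Then there are at most $C_1\ell^2$ points $\zeta\in\RR/\ZZ$ such that $P^\ell\zeta\equiv y\pmod1$ and
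$$
\la qR^j\zeta\ra\leq\frac{\ell^2}{P^\ell H}\qquad\text{for some }1\leq q\leq H\text{ with }P\nmid q .
$$
\end{lemma}

\begin{proof}
Write $\zeta=(y+b)/P^\ell$ with an integer $0\leq b<P^\ell$, and let $r$ be an integer nearest to $qR^j\zeta$. After dividing by their greatest common divisor, we may assume that $q$ and $r$ are coprime. Put $r':=P^\ell r-qR^jb$. Then
\begin{equation}\label{E:box}
|q|\leq H,\qquad|qR^jy-r'|\leq\ell^2/H ,
\end{equation}
and $\gcd(q,r')=\gcd(q,P^\ell)\in\{1,p_1\}$.

The inequalities \eqref{E:box} define a symmetric parallelogram of area $4\ell^2$. If its integer points are collinear, then at most two of them are primitive. Otherwise it contains $O(\ell^2)$ integer points in total. In either case there are $O(\ell^2)$ possibilities for $(q,r')$. For each of them, the congruence $qR^jb\equiv-r'\pmod{P^\ell}$ has at most $p_1$ solutions $b$.
\end{proof}

\section{Growth Estimates and Proofs of Theorems \ref{T:two} and \ref{T:main}}\label{S:growth}

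\subsection{The maximal growth rate}\label{SS:rate}
Let $W\geq1$, let $L\geq0$ be an integer, and let $Z\geq P^LW$. We call $z\in\RR$ \emph{$(L,Z,W)$-admissible} if $\pi_{i,j}(z,Z)$ is good whenever
$$
0\leq i\leq L,\qquad j\geq0,\qquad1\leq K_{i,j}\leq W .
$$
This property depends only on $z$ modulo one. Let $N_W(L)$ be the least positive integer such that, for every $y$ and every $Z\geq P^LW$, at most $N_W(L)$ admissible $z\in[0,1)$ satisfy $P^Lz\equiv y\pmod1$. Clearly $N_W(L)\leq P^L$, and $N_W(L)$ is nonincreasing in $W$.

If $z$ is $(L,Z,W)$-admissible and $0\leq i\leq i'\leq L$, then $P^iz$ is $(i'-i,ZP^{-i},W)$-admissible. Therefore, modulo one,
\begin{equation}\label{E:step}
\text{the value of $P^{i'}z$ leaves at most $N_W(i'-i)$ values for $P^iz$.}
\end{equation}
In particular $N_W$ is submultiplicative, and we may define
$$
h_W:=\lim_{L\to+\infty}\frac{\log_PN_W(L)}L\in[0,1],\qquad h:=\inf_{W\geq1}h_W .
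$$

\begin{proposition}\label{P:zero}
One has $h=0$.
\end{proposition}

\begin{proof}
Suppose that $h>0$. We shall find $W$ with $h_W<h$.

\emph{Choice of parameters.} Put $\eps=h/8$ and $\theta=h^2/1000$. Choose $W_0$ and $C_0\geq1$ such that
\begin{equation}\label{E:W0}
N_{W_0}(\ell)\leq C_0P^{(h+\theta)\ell}\qquad\text{for all }\ell\geq0 .
\end{equation}
Next, choose $s$ so large that
\begin{equation}\label{E:s1}
C_0C_1\ell^2\leq P^{\theta\ell}\qquad\text{for all }\ell\geq s,
\end{equation}
and that, for all large $L$,
\begin{equation}\label{E:s2}
2^{L/s}\bigg(\sum_{k\leq L/s}\binom{L+1}k\bigg)^2\leq P^{\theta L/2}.
\end{equation}
Let $w$ and $m_0$ be given by Lemma \ref{L:sparse}, and choose $m\geq m_0$ with
\begin{equation}\label{E:m}
2C_0(w+1)\leq P^{\theta m/2}.
\end{equation}
Finally, put
$$
W:=\max\{W_0,\,wP^mR^w\},\qquad\ell_*:=\max\{w,\,\log_P(wW)\}.
$$
Let $L=nm$ with $n$ large, and fix $y$ and $Z\geq P^LW$. We count the $(L,Z,W)$-admissible $z\in[0,1)$ with $P^Lz\equiv y\pmod 1$.

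\emph{Sparse and dense blocks.} Divide $\{1,\dots,L\}$ into the blocks $\{\nu m+1,\dots,(\nu+1)m\}$, where $0\leq\nu<n$. Define $j_\nu$ by
$$
wR^{w-1}\leq K_{(\nu+1)m,\,j_\nu}<wR^w .
$$
Then $j_\nu\geq0$, because $K_{L,0}\geq W$. For $i$ in the $\nu$-th block and $j_\nu\leq j<j_\nu+w$, we have
\begin{equation}\label{E:Krange}
w\leq K_{i,j}\leq W ,
\end{equation}
so these $mw$ pairs $\pi_{i,j}(z,Z)$ are good. Call the block \emph{sparse} for $z$ if at most $\eps mw$ of them are $[s,w]$-dangerous, and \emph{dense} otherwise.

\emph{Case 1: at least half of the blocks are sparse.} Fix the set of sparse blocks, which can be done in at most $2^n$ ways. We determine the numbers $P^{\nu m}z$ modulo one successively, for $\nu=n-1,\dots,0$. For a sparse block, apply Lemma \ref{L:sparse} to the numbers $P^{\nu m}z$, keeping one from each class modulo one, with $ZP^{-\nu m}$ in place of $Z$. It leaves at most $P^{hm/2}$ choices. For a dense block, \eqref{E:step} and \eqref{E:W0} leave at most $C_0P^{(h+\theta)m}$ choices. By \eqref{E:m}, the number of $z$ in this case is at most
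\begin{equation}\label{E:case1}
(2C_0)^nP^{(3h/4+\theta)L}\leq P^{(3h/4+2\theta)L}.
\end{equation}

\emph{Case 2: more than half of the blocks are dense.} In each dense block, select a value $j\in[j_\nu,j_\nu+w)$ such that $\pi_{i,j}$ is $[s,w]$-dangerous for more than $\eps m$ indices $i$ of the block, and mark these indices. More than $\eps L/2$ indices are marked in total.

By \eqref{E:Krange}, Lemma \ref{L:approx} applies to each marked index $i$. It gives a type and an integer $\ell_i\in[s,\ell_*]$. With $i_0$ as in \eqref{E:iH}, put
$$
J_i:=[i_0,\,i_0+\ell_i]\ \subseteq\ \widehat J_i:=[i-2\ell_i,\,i+2\ell_i].
$$
Discard the marked indices within $2\ell_*$ of $0$ or $L$. For large $L$, at least $\eps L/3$ indices remain, and they satisfy $\widehat J_i\subseteq[0,L]$.

By the Vitali covering lemma, there is a set $I$ of remaining indices such that the intervals $\widehat J_i$ $(i\in I)$ are disjoint and their threefold dilates contain all remaining indices. Each dilate contains at most $13\ell_i$ integers. Hence
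\begin{equation}\label{E:vitali}
\sum_{i\in I}\ell_i\geq\frac{\eps L}{40}=\frac{hL}{320},\qquad\#I\leq\frac Ls .
\end{equation}

The \emph{record} of $z$ consists of the set of dense blocks, the selected value of $j$ in each of them, the set $I$, and the types and integers $\ell_i$ for $i\in I$. There are at most $(w+1)^n$ possibilities for the first two items. The disjoint intervals $\widehat J_i$ are determined by the set of their centers and the set of their right endpoints. So by \eqref{E:s2} and \eqref{E:m}, there are at most $P^{\theta L}$ records.

Fix a record. It determines the parameters $i_0,\ell,j,H$ in \eqref{E:approx} for every $i\in I$. The intervals $J_i$ $(i\in I)$ leave at most $\#I+1$ gaps in $[0,L]$. We determine $P^kz$ modulo one at their endpoints $k$, going down from $k=L$ to $k=0$. By Lemma \ref{L:forced}, crossing $J_i$ involves at most $C_1\ell_i^2$ choices. By \eqref{E:step} and \eqref{E:W0}, crossing a gap of length $g$ involves at most $C_0P^{(h+\theta)g}$ choices. In view of \eqref{E:s1}, the number of $z$ with the given record is at most
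$$
C_0P^{(h+\theta)(L-\sum\ell_i)}\prod_{i\in I}C_0C_1\ell_i^2\ \leq\ C_0P^{(h+\theta)L-h\sum\ell_i}.
$$
By \eqref{E:vitali}, the number of $z$ in Case 2 is therefore at most
\begin{equation}\label{E:case2}
C_0P^{(h+2\theta-h^2/320)L}.
\end{equation}

The bounds \eqref{E:case1} and \eqref{E:case2} are uniform in $y$ and $Z$. Since $2\theta=h^2/500$ and $h\leq1$, they give
$$
h_W\leq\max\Big\{\frac{3h}4+\frac{h^2}{500},\ h+\frac{h^2}{500}-\frac{h^2}{320}\Big\}<h .
$$
This contradicts the definition of $h$.
\end{proof}

\subsection{Proof of Theorem \ref{T:two}}
We use the notion of a good pair with $c/2$ in place of $c$. By Proposition \ref{P:zero}, there is $W$ with $h_W<\eps/2$. Let $Q$ be large. Let $L$ be the largest integer with $P^LW\leq Q$, and let $n$ be the least integer with $P^n\geq2WQ/c$. Then $P^{n-L}\leq2P^2W^2/c$.

Let $x$ belong to the set in Theorem \ref{T:two}, and choose $z\in P^{-n}\ZZ\cap[0,1)$ with $|x-z|\leq P^{-n}$. We claim that $z$ is $(L,Q,W)$-admissible. Suppose that $i,j\geq0$ and
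$$
1\leq q'\leq K:=\frac Q{P^iR^j}\leq W .
$$
The integer $q=q'P^iR^j$ satisfies $q\leq Q$, $|q|_S\leq K/Q$, and $q|q|_S\leq W$. Hence $\la qx\ra\geq c/K$, and
$$
\la qz\ra\geq\frac cK-QP^{-n}\geq\frac cK-\frac c{2W}\geq\frac c{2K}.
$$
This proves the claim.

Modulo one, $P^Lz$ takes at most $P^{n-L}$ values. So there are at most $P^{n-L}N_W(L)$ possibilities for $z$, and this is at most $Q^\eps$ for large $Q$. Since $|x-z|\leq1/(2Q)$, the intervals of length $1/Q$ centered at these points form the required cover. \qed

\subsection{Proof of Theorem \ref{T:main}}
Part (1) follows from Theorem \ref{T:one}, since a superset of an absolute winning set is absolute winning.

For part (2), we may assume that $S=\{p_1,p_2\}$. Put
$$
E(c,Q):=\Big\{x\in[0,1]:Q\cdot\min_{1\leq q\leq Q}|q|_S\la qx\ra\geq c\Big\}.
$$
If $2^k\leq Q<2^{k+1}$, then $E(c,Q)\subseteq E(c/2,2^k)$. Therefore
$$
E_S\cap[0,1]\subseteq\bigcup_{N\geq2}\ \limsup_{k\to+\infty}E(1/N,2^k).
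$$
Fix $N$ and $\eps\in(0,1)$. By Theorem \ref{T:two}, for large $k$ the set $E(1/N,2^k)$ is covered by at most $2^{k\eps}$ intervals of length $2^{-k}$. Since $\sum_k2^{k\eps}(2^{-k})^{2\eps}<+\infty$, the corresponding limsup set has Hausdorff dimension at most $2\eps$. As $\eps$ is arbitrary and $E_S$ is invariant under integer translations, $\dimH E_S=0$. \qed

\end{document}
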